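# Heralded quantum sensing at the non-Hermitian Cramér–Rao bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent single-photon experiment found that a non-Hermitian observable can have an error-propagation variance below the quantum Cramér–Rao bound. That variance is inferred from expectation values and is not the error of an estimator. Here, we prove that the optimal non-Hermitian variance is the exact asymptotic limit on the mean-square error of heralded sensing, in which a run may be declared inconclusive. A collective filter approaches this limit arbitrarily closely, with an acceptance probability that stays constant as the number of probes grows. No protocol, however entangled or adaptive, does better unless its acceptance probability is exponentially small. The result holds for any number of parameters and for all regular finite-dimensional families of states or channels with constant support. For one parameter and a fixed probe, the optimal gap at acceptance probability $q$ is of order $1/\ln(1/q)$. For the qubit of the experiment, the limiting error remains bounded under arbitrarily strong amplitude damping.

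*Introduction*—The precision of a quantum sensor that must always return an estimate is limited by the quantum Cramér–Rao bound (QCRB) and, for several parameters, by the Holevo bound [1–3]. Li *et al.* showed that error propagation with a non-Hermitian observable gives a smaller value, $1/F_{\rm nH}$ [4]. Huang *et al.* reconstructed this value with a Sagnac interferometer, but also showed that their complete measurement obeys the QCRB [5]. Related restrictions apply to sensors with non-Hermitian dynamics [6]. This leaves open which estimation task, if any, has $1/F_{\rm nH}$ as its optimal error.

The quantity $F_{\rm nH}$ is the right-logarithmic-derivative (RLD) information of Yuen and Lax [7]. It bounds deterministic channel estimation [8], and it has operational meanings in state simulation, distillation, and conversion [9]. As an estimation bound it is usually loose. Hayashi has recently determined when deterministic protocols attain it for one parameter, and showed that they can miss it by an unbounded factor [10].

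The closest earlier work concerns estimation with abstention [11,12]. For the phase of dephased equatorial qubits, Calsamiglia *et al.* used phase covariance and spin decompositions to obtain the error as a function of the acceptance probability [12]. The limit of their formula for small, fixed acceptance coincides with $1/F_{\rm nH}$.

In this work, we show that the RLD bound is the exact limit of heralded estimation in general. We assume no symmetry, and we allow any finite dimension, several parameters, and adaptive use of a channel. The proof combines a filter that is insensitive to the parameter with a finite-size information inequality valid for arbitrary postselection. To our knowledge, neither attainability nor optimality was known in this generality.

*Theoretical framework*—Consider first a state $\rho_\theta>0$ with one parameter, and write $\langle B\rangle=\operatorname{Tr}\rho_\theta B$. Every operator $A$ satisfies [4]

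$$
(\Delta\theta)^2=\frac{\langle\Delta A^\dagger\Delta A\rangle}{|\partial_\theta\langle A\rangle|^2}\ge\frac1{F_{\rm nH}},\qquad F_{\rm nH}=\langle L^\dagger L\rangle, \tag{1}
$$

where $\Delta A=A-\langle A\rangle$ and $\partial_\theta\rho=L\rho$. Equality holds for $A=L/F_{\rm nH}$. Hermitian observables reach only $1/F_{\rm H}$, where $F_{\rm H}\le F_{\rm nH}$ is the usual quantum Fisher information.

In the general model, $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^m$ with nonempty interior. It labels a finite-dimensional channel $\mathcal E_\theta$ with Choi operator $C_\theta=\sum_{ab}|a\rangle\langle b|\otimes\mathcal E_\theta(|a\rangle\langle b|)$. We make two assumptions:

1. The family is regular: $\theta\mapsto C_\theta$ is smooth near $\Theta$ and injective, and the derivatives $\partial_jC$ are linearly independent.
2. The support of $C_\theta$ does not depend on $\theta$. At constant rank, this is the condition for the RLDs to exist.

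Inverses are taken on the support. A fixed probe is the case of a one-dimensional input, $C_\theta=\rho_\theta$.

A pure probe whose reference system has the marginal $\tau>0$ gives the output $\rho_\theta=(\sqrt\tau\otimes1)C_\theta(\sqrt\tau\otimes1)$. With $\partial_j\rho=L_j\rho$, the information matrix is

$$
J_{jk}(\tau)=\langle L_j^\dagger L_k\rangle=\operatorname{Tr}[(\tau\otimes1)\,\partial_kC\,C^{-1}\partial_jC]. \tag{2}
$$

It is positive definite and linear in $\tau$. The RLD bound, optimized over probes, is

$$
\mathcal V_{\rm nH}(\theta)=\inf_{\tau>0}\left\{\operatorname{Tr}J^{-1}+\|\operatorname{Im}J^{-1}\|_1\right\}. \tag{3}
$$

Real and imaginary parts of matrices are taken entrywise. For one parameter and a fixed probe, $\mathcal V_{\rm nH}=1/F_{\rm nH}$.

A *heralded protocol* uses the channel $n$ times, with arbitrary ancillas and intermediate operations, and then either returns an estimate $\hat\theta$ or abstains. Its acceptance probability is $q_n(\theta)$, and its error is

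$$
V_n(\theta)=\mathbb E_\theta\big[\,|\hat\theta-\theta|^2\,\big|\,\text{accept}\,\big]. \tag{4}
$$

The number $n$ counts every probe in the run, including lost ones. The estimator may be biased and is given no working point. A positive definite weight matrix $W$ is covered by the substitution $\theta\to\sqrt W\theta$.

*Implementation*—We describe the protocol for one parameter and a fixed probe. Split the optimal observable into Hermitian parts, $A=L/F_{\rm nH}=X+iY$, and put $\eta^2=\langle Y^2\rangle$. Since $\operatorname{Tr}[A\,\partial_\theta\rho]=1$ is real, $X$ responds to $\theta$ with unit slope and $Y$ does not respond at first order. The second fact is equivalent to $\langle A^\dagger Y\rangle=0$, so

$$
\langle X^2\rangle=1/F_{\rm nH}+\eta^2. \tag{5}
$$

For $N$ copies, define $B^{(N)}=N^{-1/2}\sum_iB_i$. At large $N$, the excess $\eta^2$ is the noise of the quadrature conjugate to $Y^{(N)}$. Coherently broadening the distribution of $Y^{(N)}$ therefore squeezes this noise without changing the signal.

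Let $f:\mathbb R\to[0,1]$ be a nonzero Lipschitz function equal to one constant outside a bounded interval. The protocol has four steps:

1. Spend a vanishing fraction of the probes on a coarse estimate $\theta_0$, and evaluate $X$ and $Y$ there.
2. Apply the Kraus operator $K=f(Y^{(N)}/\eta)$ to the other $N$ probes, and abstain if it fails. If $\eta=0$, no filter is needed.
3. Measure $X$ on each probe, obtaining a value $z$ of $X^{(N)}$.
4. Return $\theta_0+z/\sqrt N$, with $z$ clipped at a slowly growing threshold.

Put $\psi(y)=(2\pi)^{-1/4}e^{-y^2/4}f(y)$. The Supplemental Material (SM) below shows that, uniformly in $\theta$,

$$
q_n\to q=\int\psi^2dy,\qquad nV_n\le\frac1{F_{\rm nH}}+\frac{4\eta^2}{q}\int\psi'^{\,2}dy+o(1). \tag{6}
$$

The same variational problem appears in Refs. [11,12]. A simple choice is $f(y)=e^{(y^2-w^2)/4}\cos(\pi y/2w)$ for $|y|\le w$ and $f=0$ otherwise. It gives

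$$
q=\frac{w\,e^{-w^2/2}}{\sqrt{2\pi}},\qquad nV_n\le\frac1{F_{\rm nH}}+\frac{\pi^2\eta^2}{w^2}+o(1). \tag{7}
$$

For several parameters, the insensitive observables need not commute. The filter is then a multipath interferometer, $K=\sum_\nu g_\nu\exp(iZ_\nu^{(N)})$, with a number of paths independent of $N$. It is constructed in the SM.

*Results*—Our main result consists of two matching statements.

**(I) Attainability.** For every $\epsilon>0$ there are a constant $q>0$ and heralded protocols, with no entanglement between the probes of different uses, such that uniformly on $\Theta$

$$
q_n(\theta)\to q,\qquad nV_n(\theta)\le\mathcal V_{\rm nH}(\theta)+\epsilon+o(1). \tag{8}
$$

**(II) Optimality.** Let $U\subset\Theta$ be any nonempty open set. Every sequence of heralded protocols with $\inf_Uq_n=e^{-o(n)}$ satisfies

$$
\liminf_{n\to\infty}\ \sup_{\theta\in U}nV_n(\theta)\ \ge\ \sup_{\theta\in U}\mathcal V_{\rm nH}(\theta). \tag{9}
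$$

Statement (II) rests on an inequality that holds for every $n$. For one parameter, the classical Fisher information $F$ of the accepted outcomes obeys

$$
F\le n\max_\tau J(\tau)+\partial_\theta^2\ln q_n+\|G\|\sqrt{2n\ln(1/q_n)}, \tag{10}
$$

where $G=C^{-1/2}(\dot CC^{-1}\dot C-\ddot C)C^{-1/2}$. The curvature term permits very large postselected information near a chosen working point. Its average over any fixed smooth prior, however, is only of order $\ln(1/\inf q_n)$.

We also determine how the error approaches its limit.

**(III) Cost in acceptance.** Consider one parameter and a fixed probe. For each $q\le e^{-\pi}$ there are protocols with $q_n\to q$ and

$$
nV_n\le\frac1{F_{\rm nH}}+\frac{\pi^2\eta^2}{2\ln(1/q)}+o(1). \tag{11}
$$

Conversely, all protocols with $q_n\ge q$ on $U$ satisfy

$$
\liminf_{n\to\infty}\ \sup_UnV_n\ \ge\ \sup_U\left[F_{\rm nH}-\frac{F_{\rm nH}-F_{\rm H}}{2\ln(e/q)}\right]^{-1}. \tag{12}
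$$

The logarithmic approach is thus optimal in order whenever $F_{\rm nH}>F_{\rm H}$.

These results have three consequences. First, the gain cannot be reproduced by selecting classical data. If each photon meets the same measurement, as in Ref. [5], the outcomes form a commuting model whose RLD information is the classical Fisher information $F_{\rm POVM}\le F_{\rm H}$. By (II), no selection of such runs with subexponential acceptance beats the QCRB.

Second, heralded independent probes can outperform every deterministic strategy. For one-parameter channels this happens whenever the saturation criterion of Ref. [10] fails. It also happens for several parameters. For the phase and the Bloch length $r$ of an equatorial qubit, $J=\operatorname{diag}(r^2,1)/(1-r^2)$ and $\mathcal V_{\rm nH}=(1-r^4)/r^2$. This vanishes as $r\to1$, while the Holevo bound is at least $1/r^2+1-r^2$.

Third, subexponential heralding does not improve full tomography of a full-rank state at leading order. There the only insensitive observables are constants, and our construction attains Eq. (3) with $q=1$.

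*Noise*—The probe of Ref. [5] is $(1+r\sigma_x)/2$ with $r=2p-1$. It is rotated by $e^{i\theta\sigma_z/2}$ and then undergoes amplitude damping of strength $\gamma$. Let $0<|r|<1$ and $0\le\gamma<1$ be known, and put $r_\perp=r\sqrt{1-\gamma}$. In the frame where $\theta_0=0$,

$$
\rho=\tfrac12(1+r_\perp\sigma_x+\gamma\sigma_z),\qquad \partial_\theta\rho=-\tfrac12r_\perp\sigma_y .
$$

Computing $L=(\partial_\theta\rho)\rho^{-1}$ gives $X=-\sigma_y/r_\perp$ and $Y=\gamma\sigma_x/r_\perp-\sigma_z$. Hence $\eta^2=1/F_{\rm H}-1/F_{\rm nH}$, with

$$
\frac1{F_{\rm H}}=\frac1{r^2(1-\gamma)},\qquad \frac1{F_{\rm nH}}=\frac{1+\gamma-r^2}{r^2}. \tag{13}
$$

At $\gamma=0$, Eq. (6) reproduces the trade-off of Ref. [12]. As $\gamma\to1$, the Hermitian limit diverges, whereas the heralded limit stays below $(2-r^2)/r^2$. Here $n\to\infty$ and then $q\to0$ are taken at fixed $\gamma$.

At the experimental point $p=0.01$, $\gamma=0.6$, the Hermitian limit of $nV_n$ is $2.60$ and the heralded limit is $0.67$. For comparison, the non-Hermitian observable that is optimal without noise gives an inferred variance of $1.04$ there. The heralded limit grows with $\gamma$ at the constant rate $1/r^2\approx1.04$. The finite-difference rates reported in Ref. [5] at this point are $8.36$ (Hermitian) and $5.08$ (non-Hermitian).

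At moderate $q$ it is better to keep the Gaussian tails, as in Refs. [11,12]. Take $f=e^{(y^2-w^2)/4}\cos ky/\cos kw$ for $|y|\le w$ and $f=1$ otherwise, where $k$ is the least positive root of $k\tan kw=w/2$. For $w=4$, Eq. (6) gives $q\approx0.02$ and an excess of $0.44\,\eta^2$. At the experimental point, the resulting bound on $nV_n$ is $1.51$.

*Conclusion and discussion*—We have shown that the non-Hermitian Cramér–Rao bound is the optimal asymptotic mean-square error of heralded sensing. For one parameter, each part of the optimal observable has its own role: the Hermitian part is measured, and the anti-Hermitian part defines the filter.

The advantage is conditional on acceptance. It does not raise the average information per probe once rejected runs are counted, in agreement with Refs. [5,6,13]. It matters when a signal can be probed only $n$ times and no answer is preferable to an imprecise one. The filter acts collectively on the probes, and we report no experiment.

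The restriction to subexponential acceptance cannot be removed. With acceptance of order $2^{-n}$, equatorial qubits reach $nV_n\to(1-r^2)/|r|<1/F_{\rm nH}$ [12]. We have not determined the general trade-off in that regime, the optimal constant between Eqs. (11) and (12), or the limit for families with varying support.

## Supplemental Material

### S1. Finite-size inequality

A protocol is described by a positive operator-valued measure $T(dx)$ on the $n$-fold Choi space [14]. The probability of accepting and returning $x$ is $\operatorname{Tr}[T(dx)\mathbf C]$, where $\mathbf C=C_\theta^{\otimes n}$. The total $T=\int T(dx)$ obeys $\operatorname{Tr}[TC'^{\otimes n}]\le1$ whenever $C'$ is the Choi operator of a trace-nonincreasing completely positive map. We use only these properties.

Write $T(dx)=T_x\,\mu(dx)$ with $\mu(dx)=\operatorname{Tr}T(dx)$, and put $P_x=\operatorname{Tr}T_x\mathbf C$. Because the support is constant, each $P_x$ either vanishes identically or is positive for all $\theta$. In the second case its logarithmic derivatives are bounded uniformly in $x$, so we may differentiate under the integral. Let $F$ be the Fisher matrix of $P_x/q_n$.

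For a complex $m\times m$ matrix $c$, define

$$
D_l=\sum_kc_{kl}\partial_k,\qquad \bar D_l=\sum_k\bar c_{kl}\partial_k,\qquad \nabla_c^2=\sum_lD_l\bar D_l,
$$

$$
\lambda_c=\max_\tau\operatorname{Tr}c^\dagger J(\tau)c,\qquad G=C^{-1/2}\Big[\sum_l(D_lC)C^{-1}(\bar D_lC)-\nabla_c^2C\Big]C^{-1/2}.
$$

The maximum runs over all density matrices, and $G$ is Hermitian. We claim that

$$
\operatorname{Tr}c^\dagger Fc\le n\lambda_c+\nabla_c^2\ln q_n+\|G\|\sqrt{2n\ln(1/q_n)}. \tag{S1}
$$

Equation (10) is the case $m=1$, $c=1$. For $q_n\equiv1$, Eq. (S1) reduces to the known channel RLD bound [8].

The definition of $F$ and the Cauchy–Schwarz inequality give

$$
\operatorname{Tr}c^\dagger Fc=\sum_l\Big[\frac1{q_n}\int\frac{|D_lP_x|^2}{P_x}d\mu-|D_l\ln q_n|^2\Big],\qquad
\frac{|D_lP_x|^2}{P_x}\le\operatorname{Tr}[T_x(D_l\mathbf C)\mathbf C^{-1}(\bar D_l\mathbf C)].
$$

Expand the derivatives of the tensor power. The terms in which they act on different factors are the same as in $D_l\bar D_l\mathbf C$. Hence

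$$
\sum_l(D_l\mathbf C)\mathbf C^{-1}(\bar D_l\mathbf C)=\nabla_c^2\mathbf C+\mathbf C^{1/2}\Big(\sum_{i=1}^nG_i\Big)\mathbf C^{1/2}.
$$

In terms of the density matrix $\omega=\mathbf C^{1/2}T\mathbf C^{1/2}/q_n$, this yields

$$
\operatorname{Tr}c^\dagger Fc\le\nabla_c^2\ln q_n+\operatorname{Tr}\Big[\omega\sum_iG_i\Big]. \tag{S2}
$$

The classical counterpart of this step is the missing-information identity [15].

It remains to bound the last term. For any density matrix $\tau$, the operator $C^{1/2}(\tau\otimes1)C^{1/2}$ is a state. The mean of $G$ in this state is $\operatorname{Tr}c^\dagger J(\tau)c\le\lambda_c$, because $\operatorname{Tr}_{\rm out}\nabla_c^2C=0$. Hoeffding's lemma then gives, for $t>0$,

$$
\operatorname{Tr}[(\tau\otimes1)C^{1/2}e^{tG}C^{1/2}]\le e^{a},\qquad a=t\lambda_c+t^2\|G\|^2/2 .
$$

As this holds for all $\tau$, the operator $C'=e^{-a}C^{1/2}e^{tG}C^{1/2}$ represents a trace-nonincreasing map. By Jensen's inequality,

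$$
\exp\Big(t\operatorname{Tr}\Big[\omega\sum_iG_i\Big]\Big)\le\operatorname{Tr}[\omega\,(e^{tG})^{\otimes n}]=\frac{e^{na}\operatorname{Tr}[TC'^{\otimes n}]}{q_n}\le\frac{e^{na}}{q_n}. \tag{S3}
$$

Taking logarithms and optimizing over $t$ proves Eq. (S1).

### S2. Proof of (II)

We first establish the dual formula

$$
\mathcal V_{\rm nH}=\sup_{b,c}\left\{2\operatorname{Re}\operatorname{Tr}b^\dagger c-\lambda_c\right\}, \tag{S4}
$$

where $b$ and $c$ are complex $m\times m$ matrices with $\operatorname{Re}(bb^\dagger)=1$.

The matrices $B\ge0$ with $\operatorname{Re}B=1$ are those of the form $1+iR$, with $R$ a real antisymmetric contraction. The braces in Eq. (3) therefore equal $\max_B\operatorname{Tr}BJ^{-1}$. The trace is linear in $B$ and convex in $\tau$, and $B$ ranges over a compact convex set. The minimax theorem [16] thus exchanges $\inf_\tau$ and $\max_B$.

For $B=bb^\dagger$, completing the square gives

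$$
\operatorname{Tr}BJ^{-1}=\sup_c\{2\operatorname{Re}\operatorname{Tr}b^\dagger c-\operatorname{Tr}c^\dagger Jc\}.
$$

Admitting singular $\tau$ on the right does not lower the infimum, because $J((1-\delta)\tau+\delta\tau')\ge(1-\delta)J(\tau)$. The set of $\tau$ is then compact, and the expression is linear in $\tau$ and concave in $c$. A second exchange gives Eq. (S4). Equations (3) and (S4) express $\mathcal V_{\rm nH}$ as both an infimum and a supremum of continuous functions, so it is continuous.

We now use the van Trees argument [17]. Take a probability density $\pi$ that is the square of a smooth function with compact support in $U$, and let $I_\pi$ be its Fisher matrix. Draw $\theta$ from $\pi$ and $x$ from $P_x/q_n$, and put $\xi=\nabla\ln(\pi P_x/q_n)$. We may assume that $\int\pi V_n$ is finite. Integration by parts gives $\mathbb E[(x-\theta)\xi^T]=1$. The conditional score has mean zero, so $\mathbb E[\xi\xi^T]=I_\pi+\int\pi F$. Expanding $\mathbb E|b^\dagger(x-\theta)-c^\dagger\xi/n|^2\ge0$ yields

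$$
n\int\pi V_n\ge2\operatorname{Re}\operatorname{Tr}b^\dagger c-\frac1n\operatorname{Tr}c^\dagger\Big(I_\pi+\int\pi F\Big)c. \tag{S5}
$$

Let $\ell_n=\ln(1/\inf_Uq_n)=o(n)$. Two further integrations by parts give

$$
\int\pi\,\nabla_c^2\ln q_n=\int(\nabla_c^2\pi)\ln q_n\le\ell_n\int|\nabla_c^2\pi|. \tag{S6}
$$

Inserting Eqs. (S1) and (S6) into Eq. (S5), we obtain

$$
\sup_UnV_n\ge2\operatorname{Re}\operatorname{Tr}b^\dagger c-\int\pi\lambda_c-O\Big(\frac{1+\ell_n}n+\sqrt{\frac{\ell_n}n}\Big).
$$

Let $n\to\infty$, and then concentrate $\pi$ at an arbitrary point of $U$. Optimizing $b$ and $c$ with Eq. (S4) proves (II). ∎

### S3. Proof of (I) and Eq. (6)

**Gaussian limit.** Fix $\theta_0$ and $\tau>0$, and restrict to the support of $\rho=\rho_{\theta_0}$. Let $\mathfrak h$ be the complex space of operators with $\langle B\rangle=0$, with inner product $(B,B')=\langle B^\dagger B'\rangle$. It contains each $L_j$, and $(L_j,B)=\operatorname{Tr}[B\,\partial_j\rho]$.

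On the bosonic Fock space over $\mathfrak h$, put $\phi(u)=a(u)+a^\dagger(u)$. This field is real-linear in $u$, and $\langle0|\phi(u)\phi(v)|0\rangle=(u,v)$. Let $\theta=\theta_0+h/\sqrt N$. For Hermitian $B\in\mathfrak h$, define $\hat B=\phi(B)+\sum_jh_j(L_j,B)$. The quantum central limit theorem [18] takes the form

$$
\operatorname{Tr}\big[\rho_\theta^{\otimes N}e^{iB_1^{(N)}}\cdots e^{iB_l^{(N)}}\big]\to\langle0|e^{i\hat B_1}\cdots e^{i\hat B_l}|0\rangle, \tag{S7}
$$

uniformly for bounded $h$ and $B_a$. Indeed, Taylor expansion writes the left side as $[1+s/N+O(N^{-3/2})]^N$, and the right side equals $e^s$, where

$$
s=i\sum_{a,j}h_j(L_j,B_a)-\tfrac12\sum_a(B_a,B_a)-\sum_{a<b}(B_a,B_b).
$$

**Observables.** Let $\mathcal L$ be the span of the $L_j$, and let $\mathcal N$ be its orthogonal complement in $\mathfrak h$. The space $\mathcal N$ is defined by $\operatorname{Tr}[B\,\partial_j\rho]=0$ for all $j$. It is therefore closed under adjoints and has a Hermitian basis $Y_1,\dots,Y_d$. With $\Gamma_{ab}=(Y_a,Y_b)$, the vectors $e_a=\sum_bY_b(\Gamma^{-1/2})_{ba}$ form an orthonormal basis of $\mathcal N$, and $(e_a,Y_b)=(\Gamma^{1/2})_{ab}$.

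The optimal non-Hermitian observables are $A_j=\sum_kL_k(J^{-1})_{kj}$. They satisfy $\operatorname{Tr}[A_j\partial_i\rho]=\delta_{ij}$ and $(A_i,A_j)=(J^{-1})_{ij}$. The first relation also holds for $A_j^\dagger$, so $(A_j+A_j^\dagger)/2\in A_j+\mathcal N$.

The real matrix $\operatorname{Re}\Gamma^{1/2}$ is positive definite. We can therefore add a real combination of the $Y_b$ to $(A_j+A_j^\dagger)/2$ so that all its components along the $e_a$ become imaginary. This gives Hermitian operators

$$
X_j=A_j+i\sum_at_{ja}e_a,\qquad t_{ja}\in\mathbb R .
$$

With $Q_a=\phi(ie_a)$, their limits obey

$$
\hat X_j=h_j+\phi(A_j)+\sum_at_{ja}Q_a,\qquad [\hat X_i,\hat X_j]=2i\operatorname{Im}(J^{-1})_{ij}. \tag{S8}
$$

The excess noise now lies in the quadratures $Q_a$. They belong to different modes and can be squeezed together.

**Filter.** If $d=0$, take $K=1$. Otherwise take a finite sum

$$
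K=\sum_\nu g_\nu e^{iZ_\nu^{(N)}},\qquad Z_\nu=\sum_ay_{\nu a}Y_a,\qquad y_\nu\in\mathbb R^d,\qquad\sum_\nu|g_\nu|\le1 .
$$

Then $\|K\|\le1$, so $K$ is a valid Kraus operator. Its limit $\hat K$ is independent of $h$ and leaves the modes of $\mathcal L$ in the vacuum. In the modes of $\mathcal N$ it prepares the superposition of coherent states $\chi=\sum_\nu g_\nu|i\Gamma^{1/2}y_\nu\rangle$. The acceptance probability is $\|\chi\|^2$, and after acceptance

$$
\sum_j\langle(\hat X_j-h_j)^2\rangle=\operatorname{Tr}J^{-1}+\mathcal R,\qquad \mathcal R=\frac{\sum_j\|\sum_at_{ja}Q_a\chi\|^2}{\|\chi\|^2}. \tag{S9}
$$

We show that $\mathcal R$ can be arbitrarily small, by an analyticity argument of the Reeh–Schlieder type [19]. Let $\hat n$ be the number operator, and use the inner product associated with the norm $\|(1+\hat n)^{1/2}\chi\|$. Suppose that a vector is orthogonal to all the above coherent states. Its inner product with $e^{\alpha\cdot a^\dagger}|0\rangle$ is entire in $\alpha\in\mathbb C^d$ and vanishes on $i\Gamma^{1/2}\mathbb R^d$. It therefore vanishes identically, and its Taylor coefficients show that the vector is zero.

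Finite superpositions are thus dense in this norm, which controls $\|Q_a\chi\|$. In particular, they approximate a product of vacua squeezed in the $Q_a$, for which $\mathcal R$ is as small as desired. Rescaling the $g_\nu$ restores $\sum|g_\nu|\le1$ without changing $\mathcal R$.

**Readout.** Rotate the parameter axes so that $\operatorname{Im}J^{-1}$ consists of zeros and $2\times2$ blocks with off-diagonal entries $\pm\beta_l$. Then $\|\operatorname{Im}J^{-1}\|_1=2\sum_l|\beta_l|$.

Prepare $m$ centered minimum-uncertainty Gaussian pointers $(x_j,p_j)$. Couple them to the probes by $U(p)=e^{-ip_mX_m^{(N)}}\cdots e^{-ip_1X_1^{(N)}}$, and read their positions $z_j$. In the limit model,

$$
z_j=\hat X_j+x_j-2\sum_{i<j}\operatorname{Im}(J^{-1})_{ij}\,p_i .
$$

Give the first pointer of block $l$ the position variance $|\beta_l|+\epsilon'$, and give all other pointers the variance $\epsilon'$. The block adds the noise $|\beta_l|+2\epsilon'+\beta_l^2/(|\beta_l|+\epsilon')\le2|\beta_l|+2\epsilon'$. Hence, for every $h$,

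$$
\mathbb E\big[|z-h|^2\,\big|\,\text{accept}\big]\le\operatorname{Tr}J^{-1}+\|\operatorname{Im}J^{-1}\|_1+\mathcal R+m\epsilon'. \tag{S10}
$$

Choose $\tau$, the filter, and $\epsilon'$ so that the right side is below $v(\theta_0):=\mathcal V_{\rm nH}(\theta_0)+\epsilon$.

**Uniform convergence.** Near each $\theta_0$, the basis $Y_a$ can be chosen continuously. With $\tau$, $g_\nu$, $y_\nu$, and $\epsilon'$ held fixed, both $\|\chi\|$ and the right side of Eq. (S10) are then continuous. The same choices thus work in a neighborhood, and finitely many neighborhoods cover $\Theta$. After attenuating the filters, we have a device for every $\theta_0$ with one common acceptance probability $q>0$. The numbers of paths, the operators, and the pointer variances and their inverses are uniformly bounded.

At finite $N$, the unnormalized distribution of accepted outcomes has the characteristic function

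$$
k\mapsto\int d^mp\ \zeta(p+k)\zeta(p)\operatorname{Tr}\big[\rho_\theta^{\otimes N}K^\dagger U(p+k)^\dagger U(p)K\big],
$$

where $\zeta$ is the real momentum wave function of the pointers. By Eq. (S7) and dominated convergence, this tends to the characteristic function of the limit model. The same holds along any sequence of devices and values of $h$ whose data converge.

Lévy's continuity theorem gives weak convergence along such sequences. By compactness, integrals of bounded continuous functions of $(z,h)$ then converge uniformly in $\theta_0\in\Theta$ and $|h|\le R$, for each fixed $R$.

**Coarse estimate.** We use a two-stage scheme [20]. Spend $\lceil\delta n\rceil$ uses on linear process tomography, leaving $N$ uses. The resulting unbiased estimate $\tilde C$ is an average of independent bounded matrices, so $\mathbb E\|\tilde C-C_\theta\|^4=O((\delta n)^{-2})$.

Let $\theta_0\in\Theta$ minimize $\|\tilde C-C_{\theta_0}\|$. Then $\|C_{\theta_0}-C_\theta\|\le2\|\tilde C-C_\theta\|$. Regularity and compactness give $|\theta-\theta_0|\le{\rm const}\,\|C_\theta-C_{\theta_0}\|$. Thus $h=\sqrt N(\theta-\theta_0)$ satisfies $\mathbb E|h|^4\le M_\delta$, uniformly in $\theta$ and $n$.

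Run the device for $\theta_0$, project $z$ onto the ball of radius $R$, and return $\theta_0+z/\sqrt N$. If $|h|\le R$, the projection does not increase $|z-h|$, and the loss is bounded and continuous. The event $|h|>R$ has probability at most $M_\delta/R^4$, and on it the loss is at most $4|h|^2$. Consequently,

$$
\limsup_n\sup_\theta|q_n-q|\le\frac{M_\delta}{R^4},\qquad \limsup_n\sup_\theta\big[Nq_nV_n-q\,v(\theta)\big]\le\frac{4M_\delta}{R^2}.
$$

The filter, and hence $q$, depends on neither $R$ nor $\delta$. Letting $R\to\infty$ and then $\delta\to0$ along a diagonal sequence proves (I). ∎

**One parameter.** Here $X=A-iY$ with $Y\in\mathcal N$, so $\hat X=h+\phi(A)-\phi(iY)$. Represent the mode $Y/\eta$ by wave functions of $y=\phi(Y)/\eta$. Its vacuum is $(2\pi)^{-1/4}e^{-y^2/4}$, and $\phi(iY)=-2i\eta\,\partial_y$. The filter $f(y)$ turns the vacuum into $\psi$ and leaves the orthogonal mode $A$ untouched. This gives the right sides of Eq. (6) in the limit model. Where $\eta=0$, use $K=\sqrt q$.

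Up to a constant, $f$ is Lipschitz with compact support, so it is the Fourier transform of a finite measure. The convergence argument therefore applies to the characteristic function $\operatorname{Tr}[\rho_\theta^{\otimes N}Ke^{ikX^{(N)}}K]$. It is uniform because $Y/\eta$ is a unit vector in $\mathfrak h$ and $\rho$ is uniformly positive. The two-stage argument then proves Eqs. (6) and (7). ∎

### S4. Proof of (III)

Set $w^2=2\ln(1/q)\ge2\pi$ in Eq. (7). The acceptance probability is then at least $q$, and attenuating the filter gives Eq. (11).

For the converse, let $S$ be the Hermitian solution of $\dot\rho=(S\rho+\rho S)/2$. Then $(S,S)=(L,S)=F_{\rm H}$, so $(L-S,L-S)=F_{\rm nH}-F_{\rm H}=:\Delta$. For real $\alpha$, put $\Lambda=(1-\alpha)L+\alpha S$ and $E=\rho^{-1/2}[S,\rho]\rho^{-1/2}/2i$. The operator $E$ is Hermitian, and

$$
\Lambda\rho=\dot\rho+i\alpha\rho^{1/2}E\rho^{1/2},\qquad\langle E\rangle=0,\qquad\langle E^2\rangle=\Delta,\qquad(\Lambda,\Lambda)=F_{\rm H}+(1-\alpha)^2\Delta .
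$$

Let $\boldsymbol\rho=\rho^{\otimes n}$ and $\boldsymbol\Lambda=\sum_i\Lambda_i$. Since $\dot P_x=\operatorname{Re}\operatorname{Tr}[T_x\boldsymbol\Lambda\boldsymbol\rho]$, the Cauchy–Schwarz inequality gives $\dot P_x^2/P_x\le\operatorname{Tr}[T_x\boldsymbol\Lambda\boldsymbol\rho\boldsymbol\Lambda^\dagger]$. In this operator, the two-site terms linear in $E$ cancel between the pairs $(i,j)$ and $(j,i)$. The steps leading to Eq. (S2) now yield

$$
F\le\partial_\theta^2\ln q_n+\operatorname{Tr}\Big[\omega\sum_iG'_i\Big]+n\alpha^2\operatorname{Tr}[\omega\,(E^{(n)})^2],
$$

where

$$
G'=\rho^{-1/2}(\Lambda\rho\Lambda^\dagger-\ddot\rho)\rho^{-1/2}-\alpha^2E^2,\qquad\langle G'\rangle=F_{\rm nH}-2\alpha\Delta .
$$

As in Eq. (S3), the second term is at most $n\langle G'\rangle+O(\sqrt n)$. For the third term, $T\le1$ implies $\omega\le\boldsymbol\rho/q$. Thus, for any $u\ge0$,

$$
\operatorname{Tr}[\omega\,(E^{(n)})^2]\le u+q^{-1}\operatorname{Tr}\big[\boldsymbol\rho\,((E^{(n)})^2-u)_+\big].
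$$

If $\Delta=0$, then $E=0$ and the third term vanishes. Otherwise, the classical central limit theorem and bounded fourth moments show that the last trace tends to $\mathbb E(\Delta Z^2-u)_+$, with $Z$ standard normal. This is at most $2\Delta e^{-u/2\Delta}$, because $\Pr(Z^2>s)\le e^{-s/2}$.

Choose $u=2\Delta\ln(1/q)$, so that the limit of the right side is at most $\kappa\Delta$ with $\kappa=2\ln(e/q)$. Then choose $\alpha=1/\kappa$. Dominated convergence and Eq. (S6) give

$$
\limsup_n\frac1n\int\pi F\le\int\pi\,(F_{\rm nH}-\Delta/\kappa).
$$

Insert this into Eq. (S5) with $b=1$, concentrate $\pi$ at a point of $U$, and optimize $c$. This proves Eq. (12). ∎
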